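\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathrm{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\TC{\mathrm{TC}}
\def\tr{\mathrm{tr}}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{odd}}
\def\Tor{\mathrm{Tor}}
\def\Ann{\mathrm{Ann}}
\def\Hom{\mathrm{Hom}}

\title{The complex cobordism rings of configuration spaces of pairs of points in real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give generators and relations for the complex cobordism rings of the ordered and unordered configuration spaces of two points in $\P^m$, for all $m\geq2$. The relations are written in terms of the formal group law. They hold equally in Brown--Peterson cohomology and in connective and periodic $K$-theory. In even dimensions they hold in every even complex-oriented theory without $2$-torsion, and the additive law returns the known integral cohomology. As applications, we list the $K$-groups of these spaces and show that the symmetric topological complexity of $\P^{15}$ is $23$.
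\end{abstract}

\section{Introduction and description of main results}

Throughout, $h$ is a complex-oriented, homotopy commutative ring spectrum whose coefficient ring $h^*$ lies in even degrees and has no $2$-torsion. Its formal sum and difference are $+_h$ and $-_h$, and its $2$-series is
$$[2](T)=T\,q(T),\qquad q(T)=2+vT+\cdots.$$
We call $h$ \emph{regular} if $v$ is not a zero divisor in $h^*/2$. Thus $MU$, $BP$, $ku$ and $K$ are regular, while integral cohomology is not. Power series rings are taken in the graded sense, and $\Z_r$ is the cyclic group of order $r$. We assume $m\geq2$ and put $t=\lfloor m/2\rfloor$.

\medskip
Let $F(\P^m,2)$ and $B(\P^m,2)$ be the spaces of ordered and unordered pairs of distinct points in real projective $m$-space. Gonz\'alez and Landweber~\cite{GL} computed their integral cohomology groups. We replace integral cohomology by the universal complex-oriented theory and determine the whole ring.

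\begin{theorem}\label{F}
With $x$ and $y$ in dimension $2$,
$$h^{\ev}(F(\P^m,2))=h^*[[x,y]]\big/\big([2](x),\,[2](y),\,x^{t+1},\,y^{t+1},\,(xy)^{\lceil m/2\rceil}\big).$$
\end{theorem}

For unordered pairs we use variables $z,z',c_1$ of dimension $2$ and $c$ of dimension $4$. A symmetric series in $x_1,x_2$ is read as a series in $c_1=x_1+x_2$ and $c=x_1x_2$. In particular, for $f\in h^*[[T]]$ and $\zeta\in\{z,z'\}$, the expression
$$\tau_\zeta(f)=\frac{f(x_1)\,(\zeta-_h[2](x_1))}{x_2-_hx_1}+\frac{f(x_2)\,(\zeta-_h[2](x_2))}{x_1-_hx_2}$$
is a power series in $c_1,c,\zeta$.

\begin{theorem}\label{B}
The ring $h^{\ev}(B(\P^m,2))$ is the quotient of $h^*[[z,z',c_1,c]]$ by the following relations, in which $\zeta$ runs over $\{z,z'\}$:
\begin{gather}
[2](\zeta)=0,\qquad c\,\tau_\zeta(q)=0,\qquad z+_hz'=x_1+_hx_2,\label{r1}\\
zz'=[2](x_1)\,[2](x_2)+\big([2](x_1)+[2](x_2)\big)(x_1+_hx_2),\label{r2}\\
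\tau_\zeta(T^{t+1})=\tau_\zeta(T^{t+2})=0,\qquad c^{\lceil m/2\rceil}=0.\label{r3}
\end{gather}
\end{theorem}

In odd dimensions the two spaces behave alike. Put $(a,a',c)=(x,y,xy)$ for $X=F(\P^m,2)$, and $(a,a')=(z',z)$ for $X=B(\P^m,2)$.

\begin{theorem}\label{odd}
Let $X$ be either space. If $h$ is regular, all products of odd-dimensional classes vanish, and $h^{\od}(X)$ is the following $h^{\ev}(X)$-module.
\begin{enumerate}
\item For odd $m$, it has two generators $e,e'$ of dimension $m$, with defining relations
$$ce=ce'=a'e=ae'=0,\qquad q(a)e=q(a')e',\qquad a^te=(a')^te'.$$
\item For even $m$, the ring generators act as zero. As an $h^*$-module it is free on a class of dimension $3$ if $m=2$. If $m\geq4$, it is isomorphic to the ideal $(2,v)$, with $2$ placed in dimension $2m-1$.
\end{enumerate}
Moreover, $MU^*(X)$ has projective dimension at most $2$ over $MU^*$, and for every $h$, regular or not, there is an exact sequence
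\begin{equation}\label{uct}
0\to MU^{\od}(X)\otimes_{MU^*}h^*\to h^{\od}(X)\to\Tor_1^{MU^*}(MU^{\ev}(X),h^*)\to0.
\end{equation}
\end{theorem}

Integral cohomology has torsion of exponent at most $2$ in the ordered case and at most $4$ in the unordered case~\cite{GL}. In $K$-theory the exponents grow with $m$, but they still differ by a factor of $2$.

\begin{corollary}\label{K}
For $m\geq3$,
\begin{align*}
\widetilde K^0(F(\P^m,2))&=(\Z_{2^t})^3,\\
\widetilde K^0(B(\P^m,2))&=\Z_{2^{t+1}}\oplus(\Z_{2^t})^2\oplus\Z_{2^{\lceil m/2\rceil-2}}.
\end{align*}
For both spaces, $K^1$ is $\Z$ if $m$ is even and $\Z\oplus(\Z_{2^t})^2$ if $m$ is odd.
\end{corollary}

The strongest earlier result we know of is the computation of the integral cohomology rings by Dom\'\i nguez, Gonz\'alez and Landweber~\cite{DGL}. That paper, like~\cite{Go}, asks for the cohomology of $B(\P^m,2)$ in richer theories, and Theorems~\ref{B} and~\ref{odd} supply it. For the additive law we have $\tau_\zeta(T^j)=2s_j-\zeta s_{j-1}$, where $s_j=\sum_ix_1^ix_2^{j-i}$. Then (\ref{r1})--(\ref{r3}) give the even-dimensional ring of~\cite{DGL}, whose generators are $z+z'$, $z$ and $c$. The odd-dimensional integral groups appear in~(\ref{uct}). Our proofs use neither the calculations of~\cite{GL} nor those of~\cite{DGL}.

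Among related results, the $BP$- and $ku$-cohomology of the dihedral group $D_8$ of order $8$ are studied in~\cite{TY,BG}, and the Morava $K$-theory of real Grassmannians in~\cite{KL}. For odd $m$, the ordered case is close to the known cobordism of products of projective spaces~\cite{Da,SW}. The main new case is the unordered one.

\begin{remark}
If the coefficient ring is allowed to have $2$-torsion, as in Morava $K$-theory, Theorem~\ref{odd} gives a universal coefficient spectral sequence with at most three columns. We do not determine its one possible differential.
\end{remark}

Our application concerns the reduced symmetric topological complexity $\TC^S$. Let $\alpha(k)$ be the number of ones in the binary expansion of $k$.

\begin{theorem}\label{TC}
For $k\geq1$, $\ \TC^S(\P^{2k+2\alpha(k)-1})\geq4k-2\alpha(k)+3$. In particular, $\TC^S(\P^{15})=23$.
\end{theorem}

The case $k=2$ is the lower bound for $\P^5$ in~\cite{GL}. For $\P^{15}$, the values $22$ and $23$ were left open in~\cite[Table~1]{Go}. The numerical pattern is that of Davis~\cite{Da}, and cobordism obstructions to smooth embeddings are due to Astey~\cite{As}. We claim no new smooth nonembedding. The point is that the bound holds for $\TC^S$, even outside the metastable range.

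\medskip
As in~\cite{GL}, we work with quotients of Stiefel manifolds. Let $G\subset\mathrm O(2)$ be either the diagonal group $\Z_2\times\Z_2$ or the group $D_8$ of signed permutation matrices. Put $E_m=V_{m+1,2}/G$. By~\cite[Proposition~2.6]{Ha}, $E_m$ is a deformation retract of $F(\P^m,2)$ or $B(\P^m,2)$, respectively. Let $p\colon E_m\to BG$ classify the covering. Theorems~\ref{F} and~\ref{B} come from the next result, whose notation is explained in Notation~\ref{groups}.

\begin{theorem}\label{index}
For regular $h$, the map $p^*\colon h^*(BG)\to h^{\ev}(E_m)$ is onto. Its kernel is the sum of the three ideals
$$(c^{\lceil m/2\rceil}),\qquad \tr_H^G\big(y^{t+1}h^*(BH)\big),\qquad \tr_{H'}^G\big(y^{t+1}h^*(BH')\big).$$
\end{theorem}

We replace the Cartan--Leray spectral sequence of~\cite{GL} by the stratification of $(m+1)\times2$ matrices by rank. The theory $h$ is assumed regular in Sections~\ref{prelim}--\ref{seceven}.

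\section{Preliminary cohomology facts}\label{prelim}

Put $s=t+1$ and $\phi(x,y)=(q(y)-q(x))/(y-x)$, so that $\phi(0,0)=v$. We use the rings
\begin{align*}
\Lambda&=h^*[[x]]/(q(x)),&\Omega&=h^*[[w]]/\big(q([2](w))\big),\\
D&=h^*[[x,y]]/(q(x),\phi),&\overline D&=D/(y-x).
\end{align*}
The ring $D$ is the familiar ring of level structures on the formal group; note that $q(y)=0$ in $D$. In $\Lambda$ we have $2=x\theta$, where $\theta=-\phi(x,0)=-v+\cdots$. Since $\theta\equiv-\phi(x,y)$ modulo $y$, it follows that
\begin{equation}\label{two}
2\in xyD.
\end{equation}

\begin{lemma}\label{lead}
Filter the four rings by powers of the variables. The filtrations are separated, and the associated graded rings are, respectively,
$$(h^*/2)[x],\quad(h^*/2)[w],\quad(h^*/(2,v))[x,y],\quad(h^*/(2,v))[x].$$
Multiplication by $x$ is injective on $\Lambda$, by $w$ on $\Omega$, by $\theta$ on $\Lambda$ and $\Lambda/x^i$, and by $y$ and $y-x$ on $D/x^i$.
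\end{lemma}
\begin{proof}
Consider an element of a complete, separated, filtered ring whose leading form is not a zero divisor. The element is then not a zero divisor, the quotient is complete and separated, and its associated graded ring is the quotient by the leading form. Apply this repeatedly, starting from a power series ring over $h^*$.
\end{proof}

If a double covering has Euler class $x$, meaning the Euler class of its complexified line bundle, then the transfer of $1$ is $q(x)$~\cite{Qu71}. The Gysin sequence gives $h^*(\P^\infty)=h^*[[x]]/([2](x))$ and
$$h^*(\P^{2t})=A:=h^*[[x]]/([2](x),x^s),\qquad h^*(\P^{2t+1})=A\oplus h^*\sigma,$$
where $\sigma$ is the class of a point. We have $A=h^*\oplus xA$ and $xA\cong\Lambda/x^t$. The annihilator of $x$ in $A$ is spanned over $h^*$ by $q(x)$ and $x^t$.

Thus $h^*(\P^m)$ has a finite filtration with quotients $h^*$ and $h^*/2$, so $q(y)$ acts injectively on $h^*(\P^m)[[y]]$. It follows that
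\begin{equation}\label{inj}
\begin{gathered}
h^*(\P^m\times\P^\infty)=h^*(\P^m)[[y]]/([2](y)),\\
\text{and }b\mapsto q(y)b\text{ embeds }h^*(\P^m)\text{ in this ring.}
\end{gathered}
\end{equation}
In the same way, $S:=h^*(\P^\infty\times\P^\infty)=h^*[[x,y]]/([2](x),[2](y))$. Put $u=y-_hx$, which is a unit multiple of $y-x$. Then
$$S/x^s=A[[y]]/([2](y))=A[[u]]/([2](u)).$$
The next lemma is a form of the Tor calculation for products of projective spaces (compare~\cite{SW}).

\begin{lemma}\label{ann}
The annihilator of $y^s$ in $S/x^s$ is $q(y)A+q(u)A$.
\end{lemma}
\begin{proof}
Since $yq(y)=uq(u)=0$, the indicated set is the ideal $(q(y),q(u))$, and it annihilates $y^s$.

Conversely, suppose $y^tf=g\,q(y)$ in $A[[y]]$. Setting $x=0$ shows that $g|_{x=0}$ is divisible by $y^t$. After changing $f$ by a multiple of $q(y)$, we may therefore assume $g\in xA[[y]]$. As $q(x)$ kills $xA$, we get $(y-x)\phi g\equiv0$ modulo $y^t$. The module $xA[y]/y^t$ has a finite filtration by copies of $h^*/2$, on which $\phi$ acts as $v$. Hence $(y-x)g\equiv0$ modulo $y^t$. Comparing coefficients gives
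$$g\equiv b\,Q\pmod{y^t},\qquad\text{where }b\in A\text{ and }Q=\sum_{i=0}^tx^{t-i}y^i.$$
Write $y-x=\eta u$ with $\eta$ a unit. In $A[[y]]$ we have $y^s=(y-x)Q$ and $uq(u)=[2](y)$. Therefore $y^t\eta^{-1}q(u)=Q\,q(y)$. Consequently
$$y^t\big(f-b\eta^{-1}q(u)\big)=(g-bQ)\,q(y).$$
Since $y^t$ divides $g-bQ$, the series $f-b\eta^{-1}q(u)$ is a multiple of $q(y)$.
\end{proof}

Write $h_G^*$ for the cohomology of the Borel construction. The following exact sequence will be used three times.

\begin{lemma}\label{arc}
Let $W$ be a compact $G$-submanifold of a $G$-manifold $Y$, without boundary and with normal bundle $\nu$. Suppose $W$ fibers equivariantly over a circle whose orbit space is an arc. Let $W_0,W_1,W_*$ be the fibers over the two ends and an interior point of a fundamental arc, with stabilizers $G_0,G_1,G_*$. Let $\lambda$ be the pulled-back tangent bundle of the circle, and suppose that $\nu\oplus\lambda$ has rank $r$ and an invariant stable complex structure. Then there is a long exact sequence
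\begin{multline*}
h^{i-r}_{G_*}(W_*)\xrightarrow{(\tr,-\tr)}h^{i-r}_{G_0}(W_0)\oplus h^{i-r}_{G_1}(W_1)\\
\longrightarrow h_G^i(Y,Y-W)\longrightarrow h^{i-r+1}_{G_*}(W_*)\longrightarrow\cdots,
\end{multline*}
whose second map consists of Gysin maps followed by induction to $G$.
\end{lemma}
\begin{proof}
Apply Thom isomorphisms to the sequence of the triple
$$(Y,\ Y-GW_0-GW_1,\ Y-W).$$
The end fibers have normal bundle $\nu\oplus\lambda$, and over the open arc the normal bundle is $\nu$. At the end $j$, the line $\lambda$ is the sign representation of $G_j/G_*$. The connecting map there is the one associated with $(G_j/G_*)_+\to S^0\to S^\lambda$, which is the transfer. The two ends of the arc contribute opposite signs.
\end{proof}

\section{Some sphere bundles over $BG$}

\begin{notation}\label{groups}
Let $U=\R^2$ be the standard representation of $G$. Put $R=h^*(BG)$, and let $c_1,c\in R$ be the Chern classes of $U\otimes\mathbb C$. Let $\ell$ be the first coordinate axis. Let $\ell'$ be the second axis if $G=\Z_2\times\Z_2$, and the diagonal if $G=D_8$. Let $C$ and $C'$ be generated by the reflections fixing $\ell$ and $\ell'$, and put
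$$Z=\{\pm1\},\qquad H=Z\times C,\qquad H'=Z\times C',\qquad d=[G:H]\in\{1,2\}.$$
The orbit space of the circle $S(U)$ is an arc with isotropy groups $C,1,C'$. That of the projective line $\P(U)$ is an arc with isotropy groups $H,Z,H'$.

We identify $h^*(BH)$ with $S$ by taking $x,y$ to be the Euler classes of $\ell,\ell^\perp$. The same letters are used for $H'$ and $\ell'$; so for $d=1$, where $H=H'$, the two conventions differ by interchanging $x$ and $y$. Both classes restrict to the generator $x$ of $h^*(BZ)$, and
$$\tr_Z^H(1)=q(u),\qquad \tr_C^H(1)=q(x).$$
For $G=D_8$, let $\xi,\xi'$ be the real characters with kernels $H,H'$, and let $z,z'$ be their Euler classes.
\end{notation}

Let $Y_n=S(nU)$, and put $N=\big(h^*(BC)\oplus h^*(BC')\big)\big/h^*\!\cdot(q,-q)$.

\begin{proposition}\label{spheres}
The ring $R$ lies in even degrees and is $c$-adically complete and separated. Restriction identifies $R/cR$ with $h^*(BC\vee BC')$. For every $i\geq1$:
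\begin{enumerate}
\item the transfers from $C$ and $C'$ map $N$ isomorphically onto $\Ann_R(c^i)$;
\item $h_G^{\ev}(Y_{2i})=R/c^i$, and the Gysin maps of the orbits $G/C$ and $G/C'$ in $Y_1\subset Y_{2i}$ map $N$ isomorphically onto $h_G^{\od}(Y_{2i})$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Borel construction on $Y_1$ is $BC\vee BC'$. The complement of $Y_{n-1}$ in $Y_n$ is a tubular neighborhood of a copy of $Y_1$, with normal bundle $(n-1)U$. For odd $n$, the Thom isomorphism makes $h_G^*(Y_n,Y_{n-1})$ an even shift of $h^*(BC\vee BC')$. For even $n$, Lemma~\ref{arc} makes it an odd shift of $N$, since $(n-1)U\oplus\lambda\oplus\R=nU$.

Let $n$ be even. The coboundary $h_G^*(Y_n)\to h_G^{*+1}(D(nU),Y_n)\cong R$ is integration along the fiber. Up to sign it sends the class of $(f,f')\in N$ to $\tr_C^Gf+\tr_{C'}^Gf'$. The projection $(Y_{n+1},Y_n)\to(D(nU),Y_n)$ shows that the connecting map of the triple $(Y_{n+1},Y_n,Y_{n-1})$ is this map followed by restriction to $BC\vee BC'$.

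We claim that this connecting map is injective. By the double coset formula, $\tr_C^Gf+\tr_{C'}^Gf'$ restricts on $C$ to $2f$ modulo $q$, and on $C'$ to $2f'$ modulo $q$. Multiplication by $2=x\theta$ is injective on $\Lambda$. So an element of the kernel has the form $(\mu q,\mu'q)$ with $\mu,\mu'\in h^*$. Restriction to the trivial group gives $|G|(\mu+\mu')=0$, which proves the claim.

Hence $h_G^*(Y_{n+1},Y_{n-1})$ lies in even degrees. The groups $h_G^*(Y_{2i-1})$ therefore lie in even degrees and form a tower of surjections with limit $R$. The Gysin sequence now gives $h_G^{\ev}(Y_{2i})=R/c^i$ and $h_G^{\od}(Y_{2i})\cong\Ann(c^i)$. The sequence of the pair $(Y_{2i},Y_{2i-1})$ shows that $N\to h_G^{\od}(Y_{2i})$ is onto and that $R/c^i\to h_G^*(Y_{2i-1})$ is injective. The first map is injective by the claim, and the second is onto by the preceding discussion. All assertions follow.
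\end{proof}

\begin{proposition}\label{D8}
For $G=D_8$, the ring $R$ is the quotient of $h^*[[z,z',c_1,c]]$ by \textup{(\ref{r1})} and \textup{(\ref{r2})}. Furthermore,
$$\tr_H^Gf(x)=\tr_H^Gf(y)=\tau_{z'}(f),\qquad\tr_{H'}^Gf(x)=\tr_{H'}^Gf(y)=\tau_z(f).$$
\end{proposition}
\begin{proof}
Let $L$ be the tautological line bundle on the projective bundle of $U\otimes\mathbb C$, and let $T$ be its Euler class. Quillen's formula~\cite{Qu69} for integration along the fiber is
$$g(T)\longmapsto\frac{g(x_1)}{x_2-_hx_1}+\frac{g(x_2)}{x_1-_hx_2}.$$
The product of the two coordinates on $U$ defines a section of $L^{-2}\otimes\xi'$, which vanishes transversely on the orbit $G/H$. That orbit thus has class $z'-_h[2](T)$, and the formula for $\tr_H^G$ follows. The difference of the squares of the coordinates gives the formula for $H'$.

It follows that $\tau_{z'}(q)=\tr_C^G(1)$ and $\tau_z(q)=\tr_{C'}^G(1)$. These two elements generate $\Ann(c)$, by Proposition~\ref{spheres} and the surjectivity of restriction to $C$ and to $C'$. The other relations in (\ref{r1}) and (\ref{r2}) come from $\xi^2=(\xi')^2=1$, from $\det U=\xi\xi'$, and from the second Chern class of $\mathrm{Sym}^2U=1\oplus\xi\oplus\xi'$.

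Let $J$ be the ideal of the stated relations, and let $I\supset J$ be the kernel of $h^*[[z,z',c_1,c]]\to R$. Modulo $c$, the relations read
$$[2](z)=[2](z')=0,\qquad c_1=z+_hz',\qquad zz'=c_1[2](c_1)=0.$$
They present $h^*(BC\vee BC')=R/cR$. By completeness, the map to $R$ is onto. Also, every element of $I$ is congruent modulo $J$ to some $cr$. The image of $r$ lies in $\Ann(c)$, so $r\in(\tau_z(q),\tau_{z'}(q))+I$. Thus $I\subset J+cI$. Since $J$ is finitely generated, iteration and summation in powers of $c$ give $I=J$.
\end{proof}

We shall test ideal membership by restriction to subgroups. Consider an element
\begin{equation}\label{omega}
\omega=c^sr+\tr_H^G(y^sf)+\tr_{H'}^G(y^sf')\in R.
\end{equation}
The double coset formula gives
\begin{gather}
\omega|_H\equiv y^sf,\qquad\omega|_{H'}\equiv y^sf'\pmod{x^s},\label{resH}\\
\omega|_Z=x^{2s}r|_Z+d\,x^s(f+f')|_Z.\label{resZ}
\end{gather}
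If $G=D_8$, restriction to the rotation subgroup gives a map
$$R\to h^*(B\Z_4)=h^*[[w]]/([4](w))\to\Omega.$$
It sends $c$ to a unit multiple of $w^2$. It kills transfers from $H$ and $H'$, since these restrict to multiples of $\tr_Z^{\Z_4}(1)=q([2](w))$. Thus
\begin{equation}\label{res4}
\omega=c^sr\quad\text{in }\Omega.
\end{equation}

\section{Case of odd $m$}\label{secodd}

Let $m=2t+1$ and $n=m+1=2s$. Regard $Y=Y_n$ as the unit sphere of $\Hom(U,\R^n)$. The open set $Y^\circ$ of injective maps retracts equivariantly onto $V_{n,2}$ by polar decomposition, so $h_G^*(Y^\circ)=h^*(E_m)$. Put
$$\mathcal N=(S/x^s\oplus S/x^s)\big/\{(q(u)b,-q(u)b):b\in A\}.$$

\begin{proposition}\label{four}
There is an exact sequence
$$0\to h^{\od}(E_m)\xrightarrow{\ \delta\ }\mathcal N\xrightarrow{\ \psi\ }R/c^s\xrightarrow{\ p^*\ }h^{\ev}(E_m)\to0,$$
where $\psi(f,f')=\tr_H^G(y^sf)+\tr_{H'}^G(y^sf')$.
\end{proposition}
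\begin{proof}
The maps of rank one form a submanifold $W=Y-Y^\circ$. It fibers over $\P(U)$, by taking the orthogonal complement of the kernel. The fiber $W_\ell=S(n\ell)$ is the transverse zero set in $Y$ of a section of $n\ell^\perp$. The same holds for every line, so Lemma~\ref{arc} applies with $r=n$.

The Borel construction of $H$ on $W_\ell$ is $\P^m\times BC$, with cohomology $h^*(\P^m)[[u]]/([2](u))$. The same is true for $H'$. A general fiber contributes $h^*(\P^m)$, and both transfers are $b\mapsto q(u)b$. They are injective by~(\ref{inj}). Hence
$$h_G^{\ev}(Y,Y^\circ)=\mathcal N,\qquad h_G^{\od}(Y,Y^\circ)=N,$$
where $N$ is formed by the multiples of the two point classes. By Proposition~\ref{spheres}, the odd part maps isomorphically onto $h_G^{\od}(Y)$. The even part maps to $h_G^{\ev}(Y)=R/c^s$ by $\psi$, because $n\ell^\perp$ has Euler class $y^s$. The sequence of the pair $(Y,Y^\circ)$ gives the result.
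\end{proof}

This proves Theorem~\ref{index} for odd $m$. To describe the odd-dimensional classes, put
$$M=(A\oplus A)\big/\{(b,-b):xb=0\}\ \cong\ A\oplus\Lambda/x^t.$$

\begin{proposition}\label{kernel}
The map $j(b,b')=(q(y)b,q(y)b')$ is an isomorphism from $M$ onto $\ker\psi$.
\end{proposition}
\begin{proof}
If $xb=0$, then $q(y)b=q(u)b$, so $j$ is well defined. Also $\psi j=0$, since $yq(y)=0$.

Suppose $j(b,b')=0$, that is, $q(y)b=q(u)b_0$ and $q(y)b'=-q(u)b_0$ for some $b_0\in A$. Multiplying the first equation by $y$, and using $yq(u)=xq(u)$, we get $q(u)xb_0=0$. By~(\ref{inj}), $xb_0=0$. Then $q(u)b_0=q(y)b_0$, and~(\ref{inj}) gives $(b,b')=(b_0,-b_0)$. So $j$ is injective.

Now let $\psi(f,f')=0$. By~(\ref{resH}), $y^s$ annihilates $f$ and $f'$ in $S/x^s$. By Lemma~\ref{ann} and the relation defining $\mathcal N$, we may assume, modulo the image of $j$, that $(f,f')=(q(u)b,0)$ with $b\in h^*[[x]]$. It suffices to show that $b\in x^t\Lambda$, for then $xb=0$ in $A$ and $(q(u)b,0)=j(b,0)$.

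For some $r\in R$, the element~(\ref{omega}) is zero. Thus~(\ref{resZ}) gives
$$2d\,x^sb=-x^{2s}r|_Z\quad\text{in }\Lambda.$$
If $d=1$, this says $\theta b=-x^tr|_Z$, and Lemma~\ref{lead} gives $b\in x^t\Lambda$. If $d=2$, it says $\theta^2b=-x^{t-1}r|_Z$. In this case~(\ref{res4}) shows that $r=0$ in $\Omega$. The constant term of $r$ is therefore divisible by $2$, so $r|_Z\in x\Lambda$. Again $b\in x^t\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{odd}(1)}]
Map $Y-W_\ell$ to $\P^m$ by taking the image of $\ell^\perp$, and pull back the point class to $\sigma\in h_H^m(Y-W_\ell)$. Its coboundary in $h_H^n(Y,Y-W_\ell)$ is $q(y)$ times the Thom class, with a suitable choice of sign for $\sigma$. This follows by naturality from the pair $(n\ell^\perp,n\ell^\perp-0)$, where the coboundary is integration along the fiber. Define $\sigma'$ in the same way for $H'$. Restrict both classes to $Y^\circ$, and put
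$$e=\tr_H^G\sigma,\qquad e'=\tr_{H'}^G\sigma'.$$
Then
$$\delta\big(\tr_H^G(b\sigma)+\tr_{H'}^G(b'\sigma')\big)=j(b,b').$$
We have $y\sigma=0$. Hence $c$ and $a'$ kill $e$, while $a$ acts on the first summand of $M$ as $x$. For $D_8$ this uses $z|_H=0$ and $z'|_H=u$. The symmetric statements hold for $e'$. Propositions~\ref{four} and~\ref{kernel} now give the asserted presentation.

The classes $e,e'$ come from $MU$. Their products vanish there because $\dim E_m=2m-1$, and so they vanish in $h$.
\end{proof}

The construction also shows that
\begin{equation}\label{vanish}
h^{\od}(E_{2t+1})\to h^{\od}(E_{2t})\quad\text{is zero},
\end{equation}
because the point class of $\P^{2t+1}$ restricts to zero on $\P^{2t}$.

\section{Case of even $m$}\label{seceven}

We keep $n=2t+2$ and compare $E_{2t}$ with $E_{2t+1}$.

\begin{proposition}\label{descend}
There is an exact sequence
$$0\to h^{\od}(E_{2t})\to h^*\xrightarrow{\ \mu\mapsto\mu c^t\ }h^{\ev}(E_{2t+1})\to h^{\ev}(E_{2t})\to0,$$
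in which $1\in h^*$ is placed in dimension $4t$.
\end{proposition}
\begin{proof}
Regard $V_{n,2}$ as the space of linear isometries $\gamma\colon U\to\R^n$, and let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\R^n$. Let $W$ consist of the $\gamma$ whose image contains $\varepsilon_n$. Its complement retracts equivariantly onto $V_{n-1,2}$. The map $\gamma\mapsto\gamma^{-1}(\varepsilon_n)$ fibers $W$ over $S(U)$. The fiber over $\rho$ is the sphere $S^{2t}$ defined by $\gamma(\rho)=\varepsilon_n$, and its normal bundle in $V_{n,2}$ is the trivial bundle $\R^{2t+1}$. The end fibers have quotient $\P^{2t}$.

Lemma~\ref{arc} therefore computes $h^*(E_{2t+1},E_{2t})$ from
$$(\tr,-\tr)\colon h^*(S^{2t})\to A\oplus A.$$
The transfer sends $1$ to $q(x)$ and the point class to $x^t$. So the cokernel is $M$, and the kernel is free on twice the point class. Thus $h^{\od}(E_{2t+1},E_{2t})\cong M$, while $h^{\ev}(E_{2t+1},E_{2t})$ is free on one generator of dimension $4t$.

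By~(\ref{vanish}), the map $h^{\od}(E_{2t+1},E_{2t})\to h^{\od}(E_{2t+1})$ is onto. Both sides are isomorphic to the finitely generated $h^*$-module $M$. A surjective endomorphism of a finitely generated module over a commutative ring is injective, so this map is an isomorphism.

It remains to identify the image of the even-dimensional generator, and we may do so for $h=MU$. Let $\pi$ be the projection of $\R^n$ onto its first $2t$ coordinates. The section $\gamma\mapsto\pi\gamma$ of $2tU$ has no zeros outside $W$, so it defines a relative lift of $c^t$. The image of this lift in $MU^{2t}(S^{2t})=\Z$ counts the zeros of the section on the normal bundle of $W$ over a general fiber. That bundle consists of pairs $(b,b')$ with $b\in S^{2t}$ and $b'\in b^\perp$, and to first order the section is $(\pi b,\pi b')$. The zeros are $(\pm\varepsilon_{2t+1},0)$. At each of them the derivative is $\pi\oplus\pi$ on $b^\perp\oplus b^\perp$, with the same orientation on the two summands. The two zeros thus have the same sign, and the count is $\pm2$. So the lift of $c^t$ is a generator.
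\end{proof}

Theorem~\ref{index} follows for even $m$. To finish the odd-dimensional calculation we need one more consequence of the restriction formulas.

\begin{lemma}\label{detect}
Let $G=D_8$ and let $\omega$ be as in~\textup{(\ref{omega})}. Suppose that the image of $\omega|_H$ in $D$ lies in $x^sD$, and that $\omega|_Z=2x^sg$ in $\Lambda$. Then $f'=g$ in $\overline D/x^t$.
\end{lemma}
\begin{proof}
By~(\ref{resH}) and Lemma~\ref{lead}, $f\in x^sD$. Cancelling $x^{s+1}$ in~(\ref{resZ}) gives $\theta\big((f+f')|_Z-g\big)=-x^tr|_Z$ in $\Lambda$. Hence $(f+f')|_Z-g\in x^t\Lambda$. Now pass to $\overline D$, where $f$ and $f'$ agree with their restrictions to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{odd}(2)}]
The space $E_2=\mathrm{SO}(3)/G$ is a closed orientable $3$-manifold whose first homology is a finite $2$-group. The Atiyah--Hirzebruch spectral sequence shows that $h^{\od}(E_2)$ is free on the top class.

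Let $t\geq2$. By Proposition~\ref{descend}, it suffices to show that the annihilator in $h^*$ of $c^t\in h^*(E_{2t+1})$ is $d\cdot(2,v)$.

Suppose $d=1$. The even-dimensional ring is $A\otimes_{h^*}A$. In its summand
$$xA\otimes yA\cong h^*[x,y]/(q(x),q(y),x^t,y^t),$$
the element $c^t$ corresponds to $x^{t-1}y^{t-1}$. This is killed by $2$, and also by $v$, as one sees by multiplying $q(x)-q(y)$ by $x^{t-2}y^{t-1}$. The summand maps onto $D/(x^t,y^t)$. By the leading form argument of Lemma~\ref{lead}, the annihilator of $x^{t-1}y^{t-1}$ there is exactly $(2,v)$.

Suppose $d=2$. We have $zc^t=0$ in $h^*(E_{2t+1})$, since this holds in $MU$ for dimensional reasons. The transfer of $x^ty^t$ from the ordered double cover is therefore $q(z)c^t=2c^t$. By the case $d=1$, the ideal $(4,2v)$ kills $c^t$.

Conversely, suppose $\mu\in h^*$ kills $c^t$. By Proposition~\ref{four}, $\omega=\mu c^t$ has the form~(\ref{omega}). Then~(\ref{res4}) gives $\mu=cr$ in $\Omega$, so $\mu=2\mu_0$ for some $\mu_0\in h^*$. By~(\ref{two}), the restrictions of $\omega$ to $H$ and $H'$ both lie in $x^sD$. In particular, (\ref{resH}) gives $f'\in x^sD$. Lemma~\ref{detect} applies with $g=\mu_0x^{t-1}$ and shows that $\mu_0x^{t-1}=0$ in $\overline D/x^t$. Thus $\mu_0\in(2,v)$.

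The ring generators come from the reduced cohomology of $BG$, so on the finite complex $E_m$ they are killed by a power of $2$. They must act trivially on $h^{\od}(E_m)$, which has no $2$-torsion. The module generators come from $MU$, where their products vanish for dimensional reasons.
\end{proof}

\section{Change of coefficients and Theorems~\ref{F} and~\ref{B}}

\begin{proof}[Proof of Theorems~{\em\ref{F}} and~{\em\ref{B}}, and end of the proof of Theorem~{\em\ref{odd}}]
First let $h$ be regular. For $G=\Z_2\times\Z_2$, Theorem~\ref{index} is Theorem~\ref{F}. For $G=D_8$, the ring $h^*(BH)$ is generated over $R$ by $1$ and $y$, because $x+y$ and $xy$ are restricted from $G$. The same holds for $H'$. Proposition~\ref{D8} then turns the ideal of Theorem~\ref{index} into~(\ref{r3}).

The descriptions obtained so far are natural in $h$. They show that $MU^*(E_m)\to ku^*(E_m)$ is onto. Conner and Smith~\cite{CS} proved that, for a finite complex $X$, the module $MU_*(X)$ has projective dimension at most $2$ if and only if $MU_*(X)\to ku_*(X)$ is onto. Applied to a Spanier--Whitehead dual of $E_m$, this gives the asserted bound.

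The module $MU^{\od}(E_m)$ has projective dimension at most $1$, as is clear for $A$, $\Lambda/x^t$ and $(2,v)$. Both $MU^{\ev}(E_m)$ and $MU^{\od}(E_m)$ become free after inverting $2$.

Now let $h$ be arbitrary, subject to our standing assumptions. From the sequence $0\to h^*\to h^*[1/2]\to h^*/2^\infty\to0$ we obtain
$$\Tor_2^{MU^*}(MU^{\ev}(E_m),h^*)=0,\qquad\Tor_1^{MU^*}(MU^{\od}(E_m),h^*)=0.$$
The universal coefficient spectral sequence~\cite{Ad}
$$\Tor^{MU^*}(MU^*(E_m),h^*)\Longrightarrow h^*(E_m)$$
thus has two columns and collapses. It gives~(\ref{uct}) and
$$h^{\ev}(E_m)=MU^{\ev}(E_m)\otimes_{MU^*}h^*.$$
The ring generators are nilpotent, so the power series presentations are preserved by this tensor product.
\end{proof}

\begin{proof}[Proof of Corollary~{\em\ref{K}}]
Identify the even degrees by Bott periodicity, so that $q(x)=2-x$. Then $A=\Z\oplus\Z_{2^t}$ and $\Lambda/x^t=\Z_{2^t}$, which gives the groups $K^1$. In the ordered case, $x$, $y$ and $xy$ generate the three cyclic summands, and $(xy)^t=4^{t-1}xy$ vanishes when $t\geq2$.

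For $G=D_8$, Atiyah's completion theorem~\cite{At} identifies $\widetilde K^0(BG)$ with the $2$-adic completion of the augmentation ideal of the representation ring. A basis is
$$\beta_1=1+\xi-U,\qquad\beta_2=1-\xi\xi',\qquad\beta_3=\xi-\xi',\qquad z=1-\xi.$$
Since $y^s=2^t(1-\ell^\perp)$, the two transfer ideals are spanned by $2^t$ times
$$1+\xi-U,\quad U-\xi\xi'-\xi',\quad1+\xi'-U,\quad U-\xi\xi'-\xi.$$
Their sum is therefore the span of $2^t\beta_1$, $2^t\beta_2$ and $2^t\beta_3$.

The character of $c=1-U+\xi\xi'$ is $4$ at $-1$, is $2$ at the rotations of order $4$, and vanishes elsewhere. It follows that the ideal $(c^i)$ is spanned by $c^i$ and $\xi c^i$. Put
$$\kappa=c+\xi c=2\beta_1-\beta_2-\beta_3,\qquad\chi=c-\xi c=\beta_3-\beta_2+2z.$$
For $i\geq2$, characters give
$$c^i=2^{2i-3}\kappa+2^{i-2}\chi,\qquad \xi c^i=2^{2i-3}\kappa-2^{i-2}\chi.$$
For $m=2t+1$, take $i=t+1$. In the basis $z,\beta_1,\beta_2,\chi$, the relations become
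$$2^{t+1}z=2^t\beta_1=2^t\beta_2=2^{t-1}\chi=0.$$
For $m=2t\geq4$, Proposition~\ref{descend} adds the relation $2^{t-2}\chi'=0$, where
$$\chi'=\chi+2^{t-1}\kappa=(1-2^{t-1})\chi+2^t(\beta_1-\beta_2+z).$$
We may replace $\chi$ by $\chi'$ in the basis. The relation $2^{t-1}\chi=0$ then follows from the others, and the stated groups result.
\end{proof}

\section{The symmetric topological complexity of $\P^{15}$}

By~\cite{GL09}, $\TC^S(\P^m)$ is the least $i$ such that the map $B(\P^m,2)\to\P^\infty$ classifying the ordered double cover compresses into $\P^{i-1}$. The Euler class of that cover is $z$. Hence $z^{j+1}\neq0$ implies $\TC^S(\P^m)\geq2j+3$.

Fix $k\geq1$, and put
$$\alpha=\alpha(k),\qquad s=t+1=k+\alpha,\qquad j=2k-\alpha.$$
The inequality in Theorem~\ref{TC} is a consequence of the next result. For $k=6$ it gives $\TC^S(\P^{15})\geq23$. The opposite inequality comes from Rees' piecewise linear embedding $\P^{15}\subset\R^{23}$; see~\cite{Rees,GL09}.

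\begin{theorem}
The class $z^{j+1}$ is nonzero in $MU^*(B(\P^{2s-1},2))$.
\end{theorem}
\begin{proof}
Suppose otherwise. Then $\omega=z^{j+1}$ has the form~(\ref{omega}). It restricts to zero on $H$ and on $Z$, and to $u^{j+1}$ on $H'$. Lemma~\ref{detect} gives $f'=x^tf_1+uf_2$ in $D$, for some $f_1,f_2$. By~(\ref{resH}),
$$xu^{j+1}=xy^sf'=uxy^sf_2\quad\text{in }D/x^s.$$
Cancelling $u$ by Lemma~\ref{lead}, we find that
\begin{equation}\label{member}
xu^j\in(x^s,y^s)D.
\end{equation}

We test this in the formal group of an elliptic curve, using a model that appears in Rezk's work~\cite{Rezk}. With $\widehat\Z_2$ denoting the $2$-adic integers, let
$$D_0=\widehat\Z_2[[x,y]]/(2+xy(x+y)),\qquad b=x^2+xy+y^2.$$
This is a regular local domain with parameters $x,y$. Over it, consider the curve $Y^2+bXY+Y=X^3$. In the coordinates $T=X/Y$ and $W=1/Y$, its equation is $W+bTW+W^2=T^3$. The points on the line $W=-2-bT$ are their own negatives, and their $T$-coordinates are the roots of
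$$T^3-bT-2=(T-x)(T-y)(T+x+y).$$
These three collinear points have sum zero. So, in the formal group with parameter $T$, the points $x$ and $y$ have order $2$, and their formal difference is $-x-y$. Since $D_0$ is a domain, $q(x)=\phi(x,y)=0$ in it. The classifying map $MU^*\to D_0$ therefore extends to a map $D\to D_0$ sending $u$ to $-x-y$. By~(\ref{member}), $x(x+y)^j\in(x^s,y^s)D_0$.

For a polynomial $g$ over $\widehat\Z_2$, take the coefficient of $x^ty^t$ in
$$\frac{g}{2+xy(x+y)}=g\sum_{i\geq0}\frac{(-1)^i\,(xy(x+y))^i}{2^{i+1}}.$$
This coefficient is a $2$-adic integer whenever $g\in(x^s,y^s)D_0$. For $g=x(x+y)^j$, only the term $i=\alpha-1$ contributes, and the coefficient is
$$\pm\,2^{-\alpha}\binom{2k-1}{k}.$$
The binomial coefficient is half of $\binom{2k}{k}$, so it has $2$-adic valuation $\alpha-1$. The displayed number is therefore not a $2$-adic integer, a contradiction.
\end{proof}

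\end{document}
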